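\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\G}{\mathcal{G}}

\title{Goods, Chores, and Cake:\\ A Short Proof That EFM Allocations Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider agents with additive utilities who share a cake and a set of indivisible items, each of which may be a good for some agents and a chore for others.
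Aziz, Lu, Mackenzie, and Suzuki proved that an allocation satisfying \emph{envy-freeness for mixed resources (EFM)} always exists.
The core of their proof is a polynomial-time algorithm that allocates the indivisible items so as to be both envy-free up to one item (EF1) and envy-freeable.

We give a short, self-contained proof of both results.
After one merging step, our algorithm repeats a welfare-maximizing round in which each agent takes at most one chore and at most one merged good.
A single exchange argument yields EF1.
The same argument shows that, for item values in $[-1,1]$, a subsidy of at most one dollar per agent makes this EF1 allocation envy-free.
\end{abstract}

\section{Introduction}

An estate may contain objects that the heirs want, obligations that they would rather avoid, and land that can be cut at will.
If the land is all there is, it can be divided so that nobody envies anybody~\citep{DubinsSp61}.
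If everything is indivisible, envy may be unavoidable, and the usual goal is \emph{envy-freeness up to one item (EF1)}~\citep{LiptonMaMo04,Budish11,AzizCaIg22}.
\emph{Envy-freeness for mixed resources (EFM)} covers the situations in between: envy is tolerated only up to one item, and only towards someone whose share of the cake is worthless to the envious agent~\citep{BeiLiLi21,BhaskarSrVa21}.

\citet{BeiLiLi21} showed that EFM can be achieved when the indivisible items are goods.
The case with chores was left open by \citet{BhaskarSrVa21} and settled by \citet{AzizLuMa25}.
Their proof reduces the problem to finding an allocation of the indivisible items that is EF1 and \emph{envy-freeable}, meaning that suitable payments would remove all envy.
For goods alone, repeated maximum-weight matching finds such an allocation~\citep{BrustleDiNa20}.
For goods and chores together, the known construction is much longer, and it runs different algorithms depending on the number of chores.
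This leads to the question that we address.
\begin{quote}
\itshape
Can one iterative matching rule handle every instance with goods and chores?
\end{quote}

\subsection{Our Contribution}

We show that it can, and obtain a new proof of the two main theorems of \citet{AzizLuMa25} in full generality.

\medskip
\noindent\textbf{Main Result~1 (Theorem~\ref{thm:EFM}).}
Every instance with additive utilities over indivisible goods, chores, and a cake has an EFM allocation.

\medskip
\noindent\textbf{Main Result~2 (Theorem~\ref{thm:EF1}).}
Every instance with additive utilities over indivisible goods and chores has an allocation that is EF1 and envy-freeable, and one can be found in polynomial time.
\medskip

We rely on two classical tools: the Dubins--Spanier theorem on dividing a cake in prescribed ratios, and the polynomial-time solvability of minimum-cost flow.
Everything else is proved below.

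The proof also gives more.
When item values lie in $[-1,1]$, our allocation needs a subsidy of at most one dollar per agent (Theorem~\ref{thm:subsidy}).
\citet{LuMaSu26} established this bound with a separate construction that gives up EF1.
We are not aware of an earlier proof that the bound is compatible with EF1 for mixed goods and chores.

\subsection{Technical Challenges and Overview}

Matching the goods and the chores separately gives an envy-freeable allocation, but an agent may then be behind another by both a chore and a good.
\citet{AzizLuMa25} overcome this by merging items into \emph{meta-goods} until each agent likes at most one of them.
With at least $n$ chores left, where $n$ is the number of agents, they attach every meta-good to a chore.
With fewer chores, they split and re-merge the meta-goods to recover EF1 for the original items.
If chores still remain, they attach whole sets of meta-goods to them, until no chore recipient wants anything that is left.
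Doing this in polynomial time takes a greedy expansion procedure, a second flow network, and an alternating-path invariant.

Our observation is that an agent who takes an extra chore does not need all the goods that she likes.
\emph{One extra turn at the goods is enough.}
Let $r$ be the number of chores modulo~$n$.
We open with a round in which $r$ agents each take a chore together with at most one meta-good; the agents, chores, and meta-goods are chosen jointly to maximize welfare.
In every later round, each agent takes a chore if any remain, and at most one meta-good.
Each agent could have taken in one round what a rival takes in the next, and summing these comparisons proves EF1.

Since we never merge two goods, removing one original item from a meta-good always leaves a set that nobody values positively.
Hence there is nothing to split, no need for the agents to like disjoint sets of meta-goods, and no greedy expansion.

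\subsection{Related Work}

\paragraph{Mixed Resources.}
The closest work is that of \citet{AzizLuMa25}, and we keep several of its ideas: the reduction from cake to money, the absorption of chores into goods, and the use of a flow to assign chore--good pairs round by round.
Our network is a simplification of the one they use for many chores, which they adapt from \citet{LuMaSu26}.
Their preprocessing, along with a case distinction on the number of chores, reappears in work on lotteries~\citep{AzizBuLu26} and on unequal entitlements~\citep{Teh26}.
The principle that agents with an extra chore should get earlier access to the goods comes from the double round-robin algorithm of \citet{AzizCaIg22}, which guarantees EF1 but not envy-freeability.

\paragraph{Subsidies.}
\citet{HalpernSh19} characterized envy-freeable allocations.
\citet{BrustleDiNa20} introduced iterative matching for goods, and showed that it gives EF1 together with subsidies of at most one dollar each.
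Our proof of envy-freeability is theirs.
Our merging step is, up to the treatment of zero values, the first phase of the bundling procedure of \citet{LuMaSu26}, and our subsidy bound extends their path-shifting argument for instances in which every item is a good for someone.

\section{Preliminaries}

Let $N=\{1,\dots,n\}$ be the set of agents.

\medskip
\noindent\textbf{Indivisible Items.}
There is a set $M$ of $m$ items.
Agent~$i$ has a value $u_i(o)\in\mathbb{R}$ for each $o\in M$, and $u_i(S)=\sum_{o\in S}u_i(o)$ for $S\subseteq M$.
We call $o$ an \emph{objective chore} if $u_i(o)\le 0$ for all $i\in N$; note that zero is allowed.
In statements about running time, the values are rationals written in binary.

\medskip
\noindent\textbf{Cake.}
The cake is $C=[0,1]$.
Agent~$i$ has an integrable density $f_i\ge 0$ and values a measurable piece $Y\subseteq C$ at $u_i(Y)=\int_Y f_i$.

\medskip
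\noindent\textbf{Allocations.}
An allocation of the items is a partition $A=(A_1,\dots,A_n)$ of~$M$.
An allocation of the items and the cake also specifies a measurable partition $(C_1,\dots,C_n)$ of~$C$.
Parts may be empty.

\subsection{Fairness Notions}

\begin{definition}[EF1]
Given an allocation $A$, agent~$i$ is \emph{EF1 towards}~$j$ if $u_i(A_i)\ge u_i(A_j)$, or if $u_i(A_i\setminus\{o\})\ge u_i(A_j\setminus\{o\})$ for some $o\in A_i\cup A_j$.
The allocation is \emph{EF1} if this holds for all $i,j\in N$.
\end{definition}

\begin{definition}[EFM]
An allocation $(A_i,C_i)_{i\in N}$ is \emph{EFM} if every pair $i,j\in N$ satisfies at least one of the following:
\begin{itemize}
\item $u_i(A_i)+u_i(C_i)\ge u_i(A_j)+u_i(C_j)$;
\item $u_i(C_j)=0$, and $u_i(A_i\setminus\{o\})\ge u_i(A_j\setminus\{o\})$ for some $o\in A_i\cup A_j$.
\end{itemize}
\end{definition}

Multiplying all of one agent's utilities by a positive constant does not affect EFM.
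Whenever there is a cake, we therefore assume from the outset that $u_i(C)\in\{0,1\}$ for all~$i$.

\begin{definition}[Envy-freeability]
An allocation $A$ is \emph{envy-freeable} if there are payments $q_1,\dots,q_n\ge 0$ with $u_i(A_i)+q_i\ge u_i(A_j)+q_j$ for all $i,j\in N$.
We say that such payments \emph{eliminate envy}.
\end{definition}

The \emph{envy graph} of $A$ is the complete directed graph on $N$ in which arc $(i,j)$ has weight $u_i(A_j)-u_i(A_i)$.
Paths are simple, and a one-vertex path has weight zero.
We include the proof of the next standard fact to make clear that signs play no role in it.

\begin{lemma}[\citealp{HalpernSh19}]
\label{lem:HS}
Suppose that $\sum_i u_i(A_i)\ge\sum_i u_i(A_{\sigma(i)})$ for every permutation $\sigma$ of~$N$.
Let $q_i\ge0$ be the largest weight of a path starting at~$i$ in the envy graph.
Then these payments eliminate envy.
\end{lemma}

\begin{proof}
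Applied to cyclic permutations, the hypothesis says that no cycle has positive weight.
So every walk from~$i$ has weight at most~$q_i$.
The arc $(i,j)$ followed by a heaviest path from~$j$ is such a walk, whence $u_i(A_j)-u_i(A_i)+q_j\le q_i$.
\end{proof}

\section{From Payments to Cake}

We first give a condensed form of the reduction of \citet{AzizLuMa25}, in which one threshold replaces their iterative distribution of money.
It uses the following consequence of Lyapunov's convexity theorem.

\begin{theorem}[\citealp{DubinsSp61}]
\label{thm:DS}
For any $p_1,\dots,p_n\ge0$ with sum~$1$, the cake has a measurable partition $(C_1,\dots,C_n)$ such that $u_i(C_j)=p_j\,u_i(C)$ for all $i,j\in N$.
\end{theorem}

\begin{proposition}
\label{prop:cake}
If $A$ is EF1 and envy-freeable, then the cake can be partitioned so that $(A_i,C_i)_{i\in N}$ is EFM.
\end{proposition}

\begin{proof}
Let $q$ eliminate envy.
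By continuity, there is $\lambda\in\mathbb{R}$ for which the numbers $p_i=\max\{q_i-\lambda,0\}$ sum to~$1$.
Cut the cake as in Theorem~\ref{thm:DS}, and fix $i,j\in N$.

If $u_i(C_j)=0$, the EFM condition follows from EF1 and $u_i(C_i)\ge0$.
Otherwise $u_i(C)=1$ and $p_j>0$.
Then $u_i(C_i)=p_i$ and $u_i(C_j)=p_j$, and $i$ does not envy~$j$ because
\[
u_i(A_i)+p_i\;\ge\;u_i(A_i)+q_i-\lambda\;\ge\;u_i(A_j)+q_j-\lambda\;=\;u_i(A_j)+p_j. \qedhere
\]
\end{proof}

\section{Existence of EFM Allocations}

We can now state the two main theorems.

\begin{theorem}
\label{thm:EFM}
Every instance with indivisible items and a cake has an EFM allocation.
\end{theorem}

\begin{theorem}
\label{thm:EF1}
Every instance with indivisible items has an allocation that is EF1 and envy-freeable.
Such an allocation can be computed in polynomial time.
\end{theorem}

By Proposition~\ref{prop:cake}, the second theorem implies the first.
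We prove the second by analyzing Algorithm~\ref{alg:main}, whose two stages are explained next.

\begin{algorithm}[t]
\caption{Iterative Parcel Matching}
\label{alg:main}
\DontPrintSemicolon
\KwIn{Agents $N$, items $M$, and additive utilities $(u_i)_{i\in N}$.}
\KwOut{An EF1 and envy-freeable allocation.}
Let $Z$ be the set of objective chores, and let $\G\gets\{\{g\}:g\in M\setminus Z\}$.\;
\While{$u_i(G\cup\{c\})>0$ for some $i\in N$, $G\in\G$, and $c\in Z$}{
  Move $c$ from $Z$ into $G$.\;
}
Write $|Z|=Tn+r$ with integers $T\ge0$ and $0\le r<n$.\;
\For{$t=0,1,\dots,m$}{
  Allocate a feasible round $(B_1^t,\dots,B_n^t)$ (Definition~\ref{def:round}) that maximizes $\sum_i u_i(B_i^t)$.\;
}
\Return{$A$, where $A_i=\bigcup_t B_i^t$}
\end{algorithm}

\subsection{Bundling}

Each pass through the \texttt{while}-loop removes an element of~$Z$, so the loop ends after at most $m$ passes.
From now on, $Z$ and $\G$ denote the final sets.
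We call the members of $\G$ \emph{meta-goods}, and reserve the word \emph{chore} for the elements of~$Z$.
Together they partition~$M$.
The item from which a meta-good grew is its \emph{seed}.

A \emph{light parcel} is a meta-good or the empty set.
A \emph{heavy parcel} is a light parcel together with one chore.

\begin{lemma}
\label{lem:bundling}
The following properties hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} Every meta-good has positive value for some agent.
\item\label{P2} If $G$ is a meta-good with seed $g$, then $u_k(G)\le u_k(g)$ for every agent~$k$.
\item\label{P3} Every heavy parcel has value at most zero for every agent.
\end{enumerate}
\end{lemma}

\begin{proof}
Property~\ref{P1} holds initially and is preserved by the loop.
Property~\ref{P2} holds because only objective chores are added to a seed.
Property~\ref{P3} holds for a lone chore by definition, and for a chore with a meta-good because the loop has ended.
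\end{proof}

\subsection{The Rounds}

Recall that $|Z|=Tn+r$ with $0\le r<n$.

\begin{definition}[Feasible round]
\label{def:round}
A list $(B_1^t,\dots,B_n^t)$ of pairwise disjoint parcels, made of items not allocated before round~$t$, is a \emph{feasible round~$t$} if
\begin{itemize}
\item for $t=0$, exactly $r$ of the parcels are heavy and the others are empty;
\item for $1\le t\le T$, all of the parcels are heavy;
\item for $t>T$, all of the parcels are light.
\end{itemize}
\end{definition}

Feasibility does not depend on which agent receives which parcel.
In particular, the optimization in round~$0$ chooses the $r$ agents who take part in it.

\begin{proposition}
\label{prop:time}
Algorithm~\ref{alg:main} allocates every item and runs in polynomial time.
\end{proposition}

\begin{proof}
Exactly $(T-t)n$ chores remain after round $t\le T$.
Hence a feasible round always exists, and round~$T$ exhausts the chores.
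By~\ref{P1}, each later round allocates at least one meta-good as long as any remain.
So nothing is left after round $T+|\G|\le m$.

A round $t>T$ is a maximum-weight matching between the agents and the remaining meta-goods.
For $t\le T$, form a network with unit-capacity arcs
\[
\mathrm{source}\to c,\qquad c\to i^-,\qquad i^-\to i^+,\qquad i^+\to G,\qquad G\to\mathrm{sink},\qquad i^+\to\mathrm{sink}
\]
for all agents~$i$, remaining chores~$c$, and remaining meta-goods~$G$.
Give $c\to i^-$ the profit $u_i(c)$, give $i^+\to G$ the profit $u_i(G)$, and give all other arcs profit zero.
A source--sink path assigns one heavy parcel to one agent, and its profit is her value for that parcel.
The feasible rounds thus correspond to the integral flows of value~$r$ if $t=0$, and of value~$n$ otherwise.
An optimal round is found by one minimum-cost flow computation, with costs that are negated sums of input values.
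\end{proof}

For convenience, we let the rounds continue after round~$m$ with all parcels empty.
These rounds are feasible and optimal too, and all sums over~$t$ below have finitely many nonzero terms.

\subsection{Envy-Freeability and EF1}

\begin{proposition}
\label{prop:EFable}
The allocation $A$ satisfies the hypothesis of Lemma~\ref{lem:HS}, and is therefore envy-freeable.
\end{proposition}

\begin{proof}
Permuting the parcels of a round keeps it feasible, so $\sum_i u_i(B_i^t)\ge\sum_i u_i(B_{\sigma(i)}^t)$ for every permutation~$\sigma$ and every~$t$.
Now sum over~$t$.
\end{proof}

The next lemma is the exchange argument.
It says that agent~$i$, by taking agent~$j$'s parcels one round early, could have matched $j$'s bundle up to one item.

\begin{lemma}
\label{lem:exchange}
Let $i\ne j$ be agents.
There are parcels $X^0,X^1,\dots$ such that each round~$t$ stays feasible when $B_i^t$ is replaced by~$X^t$, and such that one of the following holds:
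\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ex:a} for some $c\in A_i$, every agent $k$ has $\sum_t u_k(X^t)\ge u_k(A_j)+u_k(c)$;
\item\label{ex:b} for some $D\subseteq A_j$ with $|D|\le1$, every agent $k$ has $\sum_t u_k(X^t)\ge u_k(A_j)-u_k(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $i$ receives a heavy parcel, and let $s\in\{0,1\}$ be the first round in which she does.
Her parcel is then empty for $t<s$, heavy for $s\le t\le T$, and light for $t>T$.
Let $c$ be the chore in $B_i^T$, and put
\[
X^t=\begin{cases}
\emptyset & \text{if } t<s,\\
B_j^{T+1}\cup\{c\} & \text{if } t=T,\\
B_j^{t+1} & \text{otherwise.}
\end{cases}
\]
Like $B_i^t$, the parcel $X^t$ is empty for $t<s$, heavy for $s\le t\le T$, and light for $t>T$.
It uses only items of $B_i^t$ and items still unallocated after round~$t$, so the replacement is feasible.
Moreover,
\[
\sum_t u_k(X^t)\;=\;u_k(c)+u_k(A_j)-\sum_{t\le s}u_k(B_j^t).
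\]
As $s\le T$, each parcel in the last sum is heavy or empty.
So~\ref{P3} gives~\ref{ex:a}.

Suppose now that $i$ receives no heavy parcel.
Then $T=0$ and $B_i^0=\emptyset$.
Put $X^0=\emptyset$, and $X^t=B_j^{t+1}$ for $t\ge1$.
For $t\ge1$, both $B_i^t$ and $X^t$ are light and $X^t$ is unallocated after round~$t$, so again the replacement is feasible.
This time,
\[
\sum_t u_k(X^t)\;=\;u_k(A_j)-u_k(B_j^0)-u_k(B_j^1).
\]
Let $D$ consist of the seed of $B_j^1$, or be empty if $B_j^1$ is.
We have $u_k(B_j^0)\le0$ by~\ref{P3} and $u_k(B_j^1)\le u_k(D)$ by~\ref{P2}, which gives~\ref{ex:b}.
\end{proof}

\begin{proposition}
\label{prop:EF1}
The allocation $A$ is EF1.
\end{proposition}

\begin{proof}
Fix $i\ne j$ and take the parcels of Lemma~\ref{lem:exchange}.
Since round~$t$ is optimal, $u_i(B_i^t)\ge u_i(X^t)$.
Sum over~$t$ and apply the lemma with $k=i$.
We get $u_i(A_i\setminus\{c\})\ge u_i(A_j)$ in case~\ref{ex:a}, and $u_i(A_i)\ge u_i(A_j\setminus D)$ in case~\ref{ex:b}.
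\end{proof}

Propositions~\ref{prop:time}, \ref{prop:EFable}, and~\ref{prop:EF1} prove Theorem~\ref{thm:EF1}, and with it Theorem~\ref{thm:EFM}.

\section{One Dollar Each, Together with EF1}

This section is not needed for the main theorems.
We obtained EF1 by reading Lemma~\ref{lem:exchange} with $k=i$.
Reading it with $k=j$ bounds the payments.

\begin{theorem}
\label{thm:subsidy}
If $u_i(o)\in[-1,1]$ for all $i\in N$ and $o\in M$, then envy in the EF1 allocation returned by Algorithm~\ref{alg:main} can be eliminated by payments $q_1,\dots,q_n\in[0,1]$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:HS} and Proposition~\ref{prop:EFable}, it suffices to show that every path $i=i_1,i_2,\dots,i_h=j$ with $h\ge2$ has weight at most~$1$ in the envy graph.
Take the parcels of Lemma~\ref{lem:exchange} for $i$ and~$j$.
In round~$t$, give $B^t_{i_{a+1}}$ to $i_a$ for each $a<h$, give $X^t$ to~$j$, and change nothing else.
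This amounts to replacing $B_i^t$ by $X^t$ and then permuting the parcels, so it is feasible.
By optimality,
\[
\sum_{a<h}\bigl(u_{i_a}(B^t_{i_{a+1}})-u_{i_a}(B^t_{i_a})\bigr)\;\le\;u_j(B_j^t)-u_j(X^t).
\]
Summing over~$t$, the weight of the path is at most $u_j(A_j)-\sum_t u_j(X^t)$.
This is at most $-u_j(c)\le1$ in case~\ref{ex:a}, and at most $u_j(D)\le1$ in case~\ref{ex:b}.
\end{proof}

The bound cannot be lowered, as two agents and a single good worth~$1$ to both show.

\section{Discussion}

We have seen that iterative matching extends from goods to goods and chores, provided that each round offers chores and meta-goods together and the incomplete round is played first.
The resulting allocation is EF1, needs at most one dollar per agent, and can be completed to an EFM allocation by any cake.
As in the work of \citet{AzizLuMa25}, the running-time guarantee concerns the indivisible items only; the cake is divided by an existence theorem.

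Additivity is used whenever we sum over rounds, so our argument does not address their question of whether EFM allocations exist for doubly monotone utilities.
A positive answer would need a different route, since \citet{PanchapakesanVa26} show that EF1 and envy-freeability can be incompatible for submodular utilities.

\end{document}
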